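\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vone}{\vec{\mathbf{1}}}
\newcommand{\df}{d_{\mathrm f}}
\newcommand{\dw}{d_{\mathrm w}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\form}{\mathcal{E}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\title{\bf A short proof of the reverse Riesz inequalities on Ahlfors regular metric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

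\begin{document}
\maketitle

\begin{abstract}
Baudoin, A.~Chen and L.~Chen recently found the critical order of the fractional Laplacian in the reverse Riesz inequality on an Ahlfors regular real tree. They showed that, in dimension greater than one, the inequality at this order is of weak but not strong type for $1\le p<2$, and is not even of weak type for $p>2$. We give a short proof of these results, in full generality, from the heat kernel bounds alone. The weak inequality follows by duality from a Vitali covering, one integration by parts and the spectral theorem, with no Whitney decomposition and no interpolation. All the counterexamples come from one pointwise bound for the fractional Laplacian on the zero set of a nonnegative function.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

On $\bR^n$, the norms $\|\nabla f\|_{L^p}$ and $\|(-\Delta)^{1/2}f\|_{L^p}$ are comparable for $1<p<\infty$ \cite{Ste70}. The bound of the first by the second is the Riesz inequality, and the opposite bound is the reverse Riesz inequality. On Riemannian manifolds, the former was derived from heat kernel bounds for $p\le2$ by Coulhon and Duong \cite{CD99}, and the latter from Poincar\'e inequalities by Auscher and Coulhon \cite{AC05}.

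When the diffusion is sub-Gaussian, $1/2$ need not be the right power. For instance, the reverse inequality fails on Vicsek manifolds for $1<p<2$ \cite{CCFR17}. Following the work of L.~Chen on quasi-Riesz transforms \cite{Che15}, one asks instead for which $\gamma$
\[
 \|(-\Delta)^{\gamma}e^{\Delta}f\|_{L^p}\le C\|\nabla f\|_{L^p}.
\]
Devyver and Russ \cite{DR24} found a threshold for $\gamma$ on the Vicsek cable system, and Feneuil \cite{Fen26} settled every non-critical exponent on Vicsek graphs. On Ahlfors regular real trees, Baudoin, A.~Chen and L.~Chen \cite{BCC26a} gave a complete answer, which includes the critical exponent and $p=1$. Our purpose is to give a simpler proof of their result.

\paragraph{Setting.}
Throughout, $(X,d)$ is a proper unbounded real tree, and $m$ is a Radon measure on $X$ such that, for some $\df\ge1$ and $C_0\ge1$,
\begin{equation}\label{e.AR}
 C_0^{-1}r^{\df}\le m(B(x,r))\le C_0r^{\df},\qquad x\in X,\ r>0.
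\end{equation}
We write $[a,b]$ for the arc from $a$ to $b$, and $(a,b)$ for the same arc without its endpoints. The union of the open arcs, called the skeleton, is covered by countably many arcs, and $\nu$ denotes length measure on it. We fix an orientation of the skeleton. A continuous function $f$ that is absolutely continuous on each arc then has a derivative $\partial f$ at $\nu$-almost every point. The space $W^{1,p}(X)$ consists of those $f$ for which the norm $\|f\|_{L^p(m)}+\|\partial f\|_{L^p(\nu)}$ is finite.

Let $\vone_{(a,b)}:=\one_{(a,b)}\,\partial d(a,\cdot)$ be the indicator of $(a,b)$, signed according to the direction from $a$ to $b$. A \emph{step function} is a finite linear combination of such signed indicators. The \emph{core} $\core$ is the space of compactly supported $f$ as above for which $\partial f$ is a step function. It is contained in every $W^{1,p}(X)$.

Finally, $L=-\Delta$ is the nonnegative self-adjoint operator on $L^2(m)$ associated with the Dirichlet form
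\[
 \form(f,v):=\int\partial f\,\partial v\dif\nu,\qquad f,v\in W^{1,2}(X),
\]
and $P_t:=e^{-tL}$. We refer to \cite{BCY25,BCC26b} for these constructions.

\paragraph{Main results.}
Put $\dw:=\df+1$ and
\begin{equation}\label{e.gamma}
 \gamma_p:=\frac1p+\Big(1-\frac2p\Big)\frac1{\dw},
 \qquad\text{so that}\qquad \dw\gamma_p=1+\frac{\df-1}{p}.
\end{equation}
The three theorems below are Theorems~1.1--1.3 of \cite{BCC26a}. The first says that $\gamma_p$ is the threshold.

\begin{theorem}\label{t.crit}
Let $\df\ge1$, $1\le p<\infty$ and $0<\gamma<1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
 \item If $\|L^\gamma P_1f\|_{L^{p,\infty}(m)}\le C\|\partial f\|_{L^p(\nu)}$ on $W^{1,p}(X)$ for some $C<\infty$, then $\gamma\ge\gamma_p$.
 \item If $\gamma>\gamma_p$, then $\|L^\gamma P_1f\|_{L^{p}(m)}\le C\|\partial f\|_{L^p(\nu)}$ on $W^{1,p}(X)$ for some $C<\infty$.
\end{enumerate}
\end{theorem}

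The main theorem describes what happens at the threshold.

\begin{theorem}\label{t.main}
Let $\df>1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
 \item For $1\le p<2$ there is $C<\infty$ such that, for all $t>0$ and $f\in W^{1,p}(X)$,
 \begin{equation}\label{e.weak}
  \|L^{\gamma_p}P_tf\|_{L^{p,\infty}(m)}\le C\|\partial f\|_{L^p(\nu)}.
 \end{equation}
 \item For $1\le p<2$, no inequality $\|L^{\gamma_p}P_1f\|_{L^{p}(m)}\le C\|\partial f\|_{L^p(\nu)}$ holds on $\core$.
 \item For all $t>0$ and $f\in W^{1,2}(X)$, one has $\|L^{1/2}P_tf\|_{L^2(m)}\le\|\partial f\|_{L^2(\nu)}$.
 \item For $2<p<\infty$, no inequality $\|L^{\gamma_p}P_1f\|_{L^{p,\infty}(m)}\le C\|\partial f\|_{L^p(\nu)}$ holds on $\core$.
\end{enumerate}
\end{theorem}

Since the bounds in (1) and (3) do not depend on $t$, the regularization can be removed.

\begin{theorem}\label{t.limit}
Let $\df>1$, $1\le p\le2$ and $f\in W^{1,p}(X)$. As $t\downarrow0$, the functions $L^{\gamma_p}P_tf$ converge in $L^{p,\infty}(m)$. Their limit $G_f$ satisfies $\|G_f\|_{L^{p,\infty}(m)}\le C\|\partial f\|_{L^p(\nu)}$ with $C$ independent of $f$, and it equals $L^{\gamma_p}f$ whenever $f\in\Dom(L^{\gamma_p})$.
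\end{theorem}

Apart from textbook analysis, the only result we import is the heat kernel estimate stated in Theorem~\ref{t.heat}, which is also the starting point of \cite{BCC26a}. That paper goes on to study the transform $\partial L^{-\gamma_p}$ and the critical exponent for $\df=1$ (its Theorems~1.4 and~1.5). We do not revisit those results.

\paragraph{Outline of the proofs.}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The upper bounds come from Lemma~\ref{l.local}, which controls $\partial v$ on a ball by the oscillation of $v$ and the integral of $|Lv|$. For \eqref{e.weak}, we cover the support of $\partial f$ by Vitali balls $B_i$ of radii $r_i$, and we pair $L^{\gamma_p}P_tf$ with a bounded function that vanishes near these balls. On $B_i$ we cut the time integral defining $L^{\gamma_p}$ at $r_i^{\dw}$. The earlier times are controlled by the decay of the heat kernel. The later times are controlled, for all balls at once, by the spectral theorem.

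In \cite{BCC26a}, the gradient is instead split over Whitney balls into a good and a bad part. The good part is estimated in an auxiliary space $L^q$ by \cite[Lemma~4.3]{BCC26a}. That lemma requires a further decomposition into time bands, $L^1$ and $L^2$ bounds for every band, and interpolation. Cutting the whole integral at $r_i^{\dw}$ lets us stay in $L^2$, and this lemma is no longer needed.

\item The lower bounds come from Lemma~\ref{l.lower}: if $0\le f\le1$ vanishes on one ball of radius about $r$ and equals $1$ on a nearby one, then $|L^\gamma P_1f|\gtrsim r^{-\dw\gamma}$ on the first ball. One bump gives Theorem~\ref{t.crit}(1). Periodic waves along an arc give Theorem~\ref{t.main}(2), and bumps filling a ball give Theorem~\ref{t.main}(4).

As in \cite{BCC26a}, we add $N$ scales with random signs. However, our scales are allowed to overlap, because a geometric sum is comparable to its largest term. Thus we need neither the analysis of geodesic rays and bounded branches, nor the tube estimate, potential kernels, tent functions and inductive packing of arcs in \cite[Sections~2.3 and~5.1]{BCC26a}.

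\item The following ingredients are borrowed. The cutoff functions, the truncated primitives and the density argument of Section~\ref{s.geom} come from \cite[Sections~2.2 and~4.2]{BCC26a}, and the deduction of Theorem~\ref{t.limit} from \eqref{e.weak} is also taken from that paper. We include their short proofs. Lemma~\ref{l.local} is a dual form of the product rule used there. It is also an inhomogeneous analogue of the reverse H\"older inequality for harmonic functions in \cite{DRY23}. Cutting at the time scale of each ball is a classical device; see \cite{DM99,CD99}, and \cite{AC05} for reverse inequalities.
\end{enumerate}

Section~\ref{s.geom} contains the geometry we need. Section~\ref{s.lap} proves the two lemmas just mentioned and Theorem~\ref{t.crit}. The positive results at the critical exponent are proved in Section~\ref{s.weak}, and the negative ones in Section~\ref{s.fail}.

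\begin{notation}
Balls are open, $\kappa B(x,r):=B(x,\kappa r)$, and $p'$ is the exponent conjugate to $p$. The inner product of $L^2(m)$ is $\langle\cdot,\cdot\rangle$, and $\|u\|_{L^{p,\infty}(m)}:=\sup_{\lambda>0}\lambda\, m(\{|u|>\lambda\})^{1/p}$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $p$, $\gamma$ and the constants in \eqref{e.AR} and Theorem~\ref{t.heat}.
\end{notation}

\section{Primitives and Sobolev spaces on trees}\label{s.geom}

This section turns any function on the skeleton of a ball into the gradient of a compactly supported function, up to an error carried by boundedly many arcs. The density of $\core$ follows from this construction.

\subsection{Primitives and cutoff functions}

On an arc, the fundamental theorem of calculus reads
\begin{equation}\label{e.ftc}
 f(b)-f(a)=\int\vone_{(a,b)}\,\partial f\dif\nu.
\end{equation}
Conversely, for $x\in X$ and $g\in L^p(\nu)$ with $1\le p<\infty$, define
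\[
 I_xg(y):=\int\vone_{(x,y)}\,g\dif\nu .
\]
Any three points span a tripod, so $\vone_{(x,z)}-\vone_{(x,y)}=\vone_{(y,z)}$ $\nu$-a.e. Hence $I_xg(z)-I_xg(y)=\int\vone_{(y,z)}\,g\dif\nu$. It follows that $I_xg$ is continuous, is absolutely continuous on arcs, and satisfies $\partial I_xg=g$.

\begin{lemma}\label{l.cutoff}
For every ball $B=B(x,r)$ there is $\chi_B\in\core$ with $\one_B\le\chi_B\le\one_{3B}$ and
\[
 \partial\chi_B=-\frac1r\sum_{j=1}^n\vone_{(a_j,b_j)},\qquad n\le 4^{\df}C_0^2,
\]
where the arcs $(a_j,b_j)$ are disjoint, have length at most $r$, and satisfy $[a_j,b_j]\subset 3B\setminus B$. In particular, $\|\partial\chi_B\|_{L^p(\nu)}\lesssim r^{1/p-1}$.
\end{lemma}

\begin{proof}
Consider the points $b_j$ at distance $2r$ from $x$ that lie on some arc $[x,z_j]$ of length $3r$. If $b_i\ne b_j$, then $[x,z_i]$ and $[x,z_j]$ separate before distance $2r$, so $d(z_i,z_j)>2r$. The balls $B(z_j,r)\subset4B$ are therefore disjoint, and by \eqref{e.AR} there are $n\le4^{\df}C_0^2$ such points.

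Remove from $[x,b_j]$ the ball $B$ and the arcs $[x,b_i]$ with $i<j$. What remains is a subarc ending at $b_j$; call its other endpoint $a_j$. Set $\chi_B:=1-r^{-1}I_x\big(\sum_j\vone_{(a_j,b_j)}\big)$. With $Y:=\bigcup_j[x,b_j]\setminus B$, we have
\[
 \chi_B(y)=1-r^{-1}\nu([x,y]\cap Y).
\]
The length $\nu([x,y]\cap Y)$ lies in $[0,r]$. It is $0$ for $y\in B$ and $r$ for $y\notin3B$.
\end{proof}

\begin{lemma}\label{l.J}
Let $B=B(x,r)$ and $1\le p<\infty$. For $g\in L^p(\nu)$ vanishing outside $B$, put $J_Bg:=\chi_B\,I_xg$. Then
\begin{equation}\label{e.J}
 |J_Bg|\le r^{1/p'}\|g\|_{L^p(\nu)}\one_{3B},\qquad
 \partial J_Bg=g-\frac1r\sum_{j=1}^nc_j\vone_{(a_j,b_j)},
\end{equation}
where the $c_j$ are constants with $|c_j|\le r^{1/p'}\|g\|_{L^p(\nu)}$. Consequently, the linear map $J_B:L^p(B,\nu)\to W^{1,p}(X)$ is bounded, sends step functions into $\core$, and satisfies $\|\partial J_Bg\|_{L^p(\nu)}\lesssim\|g\|_{L^p(\nu)}$.
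\end{lemma}

\begin{proof}
An arc starting at $x$ meets $B$ in length at most $r$, so $|I_xg|\le r^{1/p'}\|g\|_{L^p(\nu)}$ by H\"older's inequality. Since $[a_j,b_j]$ does not meet $B$, the function $I_xg$ takes a constant value $c_j$ on it. The product rule gives \eqref{e.J}, and the other claims follow from \eqref{e.J}.
\end{proof}

\subsection{Density of the core}

\begin{lemma}\label{l.dense}
For $1\le p<\infty$, the core $\core$ is dense in $W^{1,p}(X)$.
\end{lemma}

\begin{proof}
Let $f\in W^{1,p}(X)$. Averaging \eqref{e.ftc} over $b\in B(a,1)$ gives
\[
 |f(a)|\lesssim\|f\|_{L^p(B(a,1),m)}+\|\partial f\|_{L^p(B(a,1),\nu)},
\]
so $f$ tends to $0$ at infinity. For $B=B(o,R)$ with $o$ fixed and $R\to\infty$, we get $\|f\,\partial\chi_B\|_{L^p(\nu)}\lesssim\sup_{X\setminus B}|f|\to0$, and hence $\chi_Bf\to f$ in $W^{1,p}(X)$.

We may thus assume that $f$ has compact support. Choose a ball $B$ that contains this support and whose center is a zero of $f$. Then $f=J_B(\partial f)$. The skeleton of $B$ is a countable union of arcs, so step functions are dense in $L^p(B,\nu)$. Now apply Lemma~\ref{l.J}.
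\end{proof}

\section{Estimates for the Laplacian and its fractional powers}\label{s.lap}

In this section $\df\ge1$. After recalling the heat kernel bounds, we prove one upper and one lower estimate, and we deduce Theorem~\ref{t.crit} from them.

\subsection{The heat kernel}

In the next theorem, the bounds for $p_t$ are \cite[Theorem~5.1]{BCY25}, which builds on Kumagai \cite{Kum04}. The bound for the time derivative follows from them by a general result of Davies \cite{Dav97}; it is recorded for trees in \cite[Lemma~3.7]{BCC26b}.

\begin{theorem}\label{t.heat}
The Markov semigroup $P_t$ has a continuous symmetric kernel $p_t(x,y)$, which is smooth in $t$. With $\zeta:=(d(x,y)^{\dw}/t)^{1/(\dw-1)}$, one has for all $t>0$ and $x,y\in X$
\[
 p_t(x,y)\ge c\,t^{-\df/\dw}e^{-C\zeta},\qquad
 p_t(x,y)+t\Big|\frac{\mathrm d}{\mathrm dt}p_t(x,y)\Big|\le C\,t^{-\df/\dw}e^{-c\zeta}.
\]
\end{theorem}

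For $h\in L^2(m)$, we use the kernel to define $P_th$ and $LP_th=-\frac{\mathrm d}{\mathrm dt}P_th$ at every point. Polynomial decay will be enough for us: the theorem gives
\begin{equation}\label{e.K}
 |P_th(x)|+t|LP_th(x)|\lesssim K_th(x):=\int_X\frac{t\,|h(y)|}{(t^{1/\dw}+d(x,y))^{\df+\dw}}\dif m(y).
\end{equation}
Summing over dyadic annuli, we see that the kernel of $K_t$ has integral at most $Ct(t^{1/\dw}+r)^{-\dw}$ over $\{y:d(x,y)\ge r\}$, for every $r\ge0$. Hence $K_t$ is bounded on $L^q(m)$ for $1\le q\le\infty$, uniformly in $t$. Moreover, if $|h|\le1$ and $h=0$ on $B(x,r)$, then
\begin{equation}\label{e.off}
 t^{-1}|P_th(x)|+|LP_th(x)|\lesssim r^{-\dw}\qquad\text{for all }t>0.
\end{equation}

For $0<\gamma<1$ and $t>0$, the spectral theorem gives
\begin{equation}\label{e.sub}
 L^\gamma P_t=\frac1{\Gamma(1-\gamma)}\int_0^\infty s^{-\gamma}LP_{t+s}\dif s .
\end{equation}
By \eqref{e.K}, this operator extends boundedly to $L^p(m)$ for $1\le p<\infty$, and this extension is the one meant in the theorems. In view of Lemma~\ref{l.dense} and Fatou's lemma, \emph{it suffices to prove Theorem~\ref{t.crit}(2) and \eqref{e.weak} for $f\in\core$.}

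\subsection{A local gradient estimate}

For a ball $B$ of radius $r$ and $v\in\Dom(L)$, define the seminorm
\[
 [v]_B:=\frac1r\osc_{3B}v+\int_{3B}|Lv|\dif m .
\]
Balls in a tree are convex, so \eqref{e.ftc} and the Cauchy--Schwarz inequality give
\begin{equation}\label{e.CS}
 [v]_B^2\lesssim\frac1r\int_{3B}|\partial v|^2\dif\nu+r^{\df}\int_{3B}|Lv|^2\dif m .
\end{equation}
In particular, $[\,\cdot\,]_B$ is continuous for the graph norm of $L$.

\begin{lemma}\label{l.local}
Let $1\le p<\infty$, $f\in\core$ and $v\in\Dom(L)$. For every ball $B$ of radius $r$,
\[
 \int_B|\partial f|\,|\partial v|\dif\nu\lesssim r^{1/p'}\|\partial f\|_{L^p(B,\nu)}\,[v]_B .
\]
\end{lemma}

\begin{proof}
Let $g:=\one_B|\partial f|\sgn(\partial v)$. Then $g\in L^p(\nu)\cap L^2(\nu)$, so $J_Bg\in W^{1,2}(X)$ and $\form(J_Bg,v)=\langle J_Bg,Lv\rangle$. By \eqref{e.J} and \eqref{e.ftc}, this identity reads
\[
 \int g\,\partial v\dif\nu=\int_{3B}J_Bg\,Lv\dif m+\frac1r\sum_{j=1}^nc_j\big(v(b_j)-v(a_j)\big).
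\]
Both $|J_Bg|$ and $|c_j|$ are at most $r^{1/p'}\|\partial f\|_{L^p(B,\nu)}$, and $n\lesssim1$.
\end{proof}

\subsection{A pointwise lower bound}

\begin{lemma}\label{l.lower}
For $0<\gamma<1$ there is $r_0\ge1$ with the following property. Let $r\ge r_0$ and $d(x_0,y_0)\le5r$. Suppose that $f\in\core$ satisfies $0\le f\le1$, $f=0$ on $B(x_0,2r)$ and $f=1$ on $B(y_0,r)$. Then
\[
 -L^\gamma P_1f\gtrsim r^{-\dw\gamma}\qquad m\text{-a.e. on }B(x_0,r).
\]
\end{lemma}

\begin{proof}
Fix $x\in B(x_0,r)$ and let $q(s):=P_{1+s}f(x)\in[0,1]$. By \eqref{e.off}, both $q(0)$ and $\sup_s|q'(s)|$ are at most $Cr^{-\dw}$. If $r^{\dw}\le s\le2r^{\dw}$, then $p_{1+s}(x,\cdot)\gtrsim r^{-\df}$ on $B(y_0,r)$, and so $q(s)\ge c$. Therefore
\[
 q(s)-q(0)\ge c\,\one_{[r^{\dw},2r^{\dw}]}(s)-Cr^{-\dw}\min\{s,1\},\qquad s>0.
\]
By \eqref{e.sub} and an integration by parts, for almost every such $x$,
\begin{align*}
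 -\Gamma(1-\gamma)L^\gamma P_1f(x)=\int_0^\infty s^{-\gamma}q'(s)\dif s
 &=\gamma\int_0^\infty\frac{q(s)-q(0)}{s^{1+\gamma}}\dif s\\
 &\ge c\,r^{-\dw\gamma}-Cr^{-\dw}.
\end{align*}
Since $\gamma<1$, the first term dominates when $r$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{t.crit}}

\begin{proof}[Proof of Theorem~\ref{t.crit}]
(1) Let $r\ge r_0$, choose two points with $d(x_0,y_0)=5r$, and let $f:=\chi_{B(y_0,r)}$. Lemma~\ref{l.lower}, the hypothesis and Lemma~\ref{l.cutoff} give
\[
 r^{\df/p-\dw\gamma}\lesssim\|L^\gamma P_1f\|_{L^{p,\infty}(m)}=O(r^{1/p-1})\qquad\text{as }r\to\infty .
\]
Hence $\dw\gamma\ge1+(\df-1)/p=\dw\gamma_p$.

(2) Let $f\in\core$, $h\in L^{p'}(m)\cap L^2(m)$ and $s=r^{\dw}>0$. The balls $B_j$ of radius $r$ centered on a maximal $r$-separated set cover $X$ with bounded overlap. The values of $K_sh$ at any two points of $3B_j$ are comparable, and $r^{\df}/s=1/r$. So \eqref{e.K} gives
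\[
 [P_sh]_{B_j}\lesssim r^{-1}\inf_{B_j}K_sh\lesssim r^{-1-\df/p'}\|K_sh\|_{L^{p'}(B_j,m)} .
\]
We apply Lemma~\ref{l.local} on each $B_j$ and sum by H\"older's inequality:
\[
 |\langle LP_sf,h\rangle|=|\form(f,P_sh)|\lesssim r^{-1/p-\df/p'}\|\partial f\|_{L^p(\nu)}\|h\|_{L^{p'}(m)} .
\]
By \eqref{e.gamma}, this says that $\|LP_sf\|_{L^p(m)}\lesssim s^{\gamma_p-1}\|\partial f\|_{L^p(\nu)}$, which is the dual form of \cite[Theorem~5.7]{BCY25}. Insert this bound in \eqref{e.sub} with $t=1$. The integral $\int_0^\infty s^{-\gamma}(1+s)^{\gamma_p-1}\dif s$ converges for $\gamma_p<\gamma<1$, and the claim follows.
\end{proof}

\section{The weak reverse inequality}\label{s.weak}

From now on $\df>1$. We prove parts (1) and (3) of Theorem~\ref{t.main}, and then let $t\downarrow0$.

\subsection{Vitali covering and duality}

\begin{proof}[Proof of Theorem~\ref{t.main}(1)]
Write $\gamma:=\gamma_p$. Since $\df>1$ and $1\le p<2$, \eqref{e.gamma} gives $\frac12<\gamma<1$. Fix $0\ne f\in\core$ and $t,\lambda>0$. Let $u:=L^\gamma P_tf$ and $\mathrm d\mu:=|\partial f|^p\dif\nu$. We must show that $m(\{|u|>\lambda\})\lesssim\lambda^{-p}\mu(X)$.

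\medskip\noindent\textit{Step 1. The covering.}
The support of $\mu$ is a finite union of nondegenerate compact arcs, on each of which $|\partial f|$ is a positive constant. Thus, for $y$ in this support, $\mu(B(y,\rho))/\rho$ is bounded below as $\rho\downarrow0$. As $\df>1$ and $\mu$ is finite, there is a largest $\rho(y)\in2^{\bZ}$ with
\[
 \mu\big(B(y,\rho(y))\big)>\lambda^p\rho(y)^{\df}.
\]
By compactness and the Vitali lemma, we can select finitely many disjoint balls $B(y_i,\rho(y_i))$ whose triples cover the support. Put $r_i:=4\rho(y_i)$ and $B_i:=B(y_i,r_i)$. Maximality and disjointness give, respectively,
\begin{equation}\label{e.stop}
 \|\partial f\|_{L^p(B_i,\nu)}\le\lambda r_i^{\df/p},\qquad V:=\sum_ir_i^{\df}\lesssim\lambda^{-p}\mu(X).
\end{equation}
Since $m(\bigcup_i4B_i)\lesssim V$, it remains to prove that $m(U)\lesssim V$, where
\[
 U:=\{|u|>\lambda\}\setminus\bigcup_i4B_i .
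\]
Note that $m(U)<\infty$, because $u\in L^2(m)$.

\medskip\noindent\textit{Step 2. Duality.}
Let $h:=\one_U\sgn u$. For $0\le a<b<\infty$, set
\[
 v_{a,b}:=\int_a^bs^{-\gamma}P_{t+s}h\dif s .
\]
Since $t>0$, the integral converges in the graph norm of $L$. By \eqref{e.sub},
\[
 \lambda\,m(U)\le\langle u,h\rangle=\frac1{\Gamma(1-\gamma)}\lim_{S\to\infty}\form(f,v_{0,S}).
\]
Apply Lemma~\ref{l.local} on each $B_i$, and use \eqref{e.stop} and the identity $1/p'+\df/p=\dw\gamma$. With $\tau_i:=r_i^{\dw}$, we obtain $|\form(f,v_{0,S})|\lesssim\lambda\sum_i\tau_i^\gamma[v_{0,S}]_{B_i}$. Hence
\begin{equation}\label{e.split}
 m(U)\lesssim\sum_i\tau_i^\gamma[v_{0,\tau_i}]_{B_i}+\limsup_{S\to\infty}\sum_i\tau_i^\gamma[v_{\tau_i,S}]_{B_i}.
\end{equation}

\medskip\noindent\textit{Step 3. Small times.}
We have $|h|\le1$, and $h=0$ on $4B_i$. So for every $s>0$ we have $|P_sh|\le1$ and, by \eqref{e.off}, $|LP_sh|\lesssim r_i^{-\dw}$ on $3B_i$. Thus $[P_sh]_{B_i}\lesssim1/r_i$, and
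\begin{equation}\label{e.small}
 \sum_i\tau_i^\gamma[v_{0,\tau_i}]_{B_i}\lesssim\sum_i\frac{\tau_i^\gamma}{r_i}\int_0^{\tau_i}s^{-\gamma}\dif s\lesssim\sum_i\frac{\tau_i}{r_i}=V .
\end{equation}

\medskip\noindent\textit{Step 4. Large times.}
Let $S>\max_i\tau_i$. Fix a value $r$ taken by the radii, and put $\tau:=r^{\dw}$. Then $v_{\tau,S}=\phi(L)h$, where, for $\xi>0$,
\[
 0\le\phi(\xi)=\int_\tau^Ss^{-\gamma}e^{-(t+s)\xi}\dif s\le e^{-\tau\xi}\int_0^\infty s^{-\gamma}e^{-s\xi}\dif s\lesssim\xi^{\gamma-1}e^{-\tau\xi}.
\]
The balls $3B_i$ with $r_i=r$ have bounded overlap, by \eqref{e.AR} and the disjointness of the balls $\frac14B_i$. Let $\sigma$ be the spectral measure of $L$ associated with $h$; its total mass is $\|h\|_{L^2(m)}^2=m(U)$. By \eqref{e.CS},
\begin{align*}
 \sum_{i:\,r_i=r}r^{-\df}\tau^{2\gamma}[v_{\tau,S}]_{B_i}^2
 &\lesssim\tau^{2\gamma-1}\|L^{1/2}v_{\tau,S}\|_{L^2(m)}^2+\tau^{2\gamma}\|Lv_{\tau,S}\|_{L^2(m)}^2\\
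 &\lesssim\int_{(0,\infty)}\big((\tau\xi)^{2\gamma-1}+(\tau\xi)^{2\gamma}\big)e^{-2\tau\xi}\dif\sigma(\xi).
\end{align*}
Because $2\gamma-1>0$, the sum of the last integrand over $\tau\in\{2^{k\dw}:k\in\bZ\}$ is bounded uniformly in $\xi$. Summing over $r$, we get $\sum_ir_i^{-\df}\tau_i^{2\gamma}[v_{\tau_i,S}]_{B_i}^2\lesssim m(U)$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{e.large}
 \sum_i\tau_i^\gamma[v_{\tau_i,S}]_{B_i}\lesssim V^{1/2}m(U)^{1/2}.
\end{equation}

By \eqref{e.split}, \eqref{e.small} and \eqref{e.large}, we have $m(U)\lesssim V+V^{1/2}m(U)^{1/2}$. As $m(U)$ is finite, $m(U)\lesssim V$. None of the constants depends on $f$, $t$ or $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(3)]
The operator $P_t$ is a contraction on $L^2(m)$ that commutes with $L^{1/2}$. Also, $W^{1,2}(X)=\Dom(L^{1/2})$ and $\|L^{1/2}f\|_{L^2(m)}=\|\partial f\|_{L^2(\nu)}$.
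\end{proof}

\subsection{Proof of Theorem~\ref{t.limit}}

\begin{proof}[Proof of Theorem~\ref{t.limit}]
If $f\in\Dom(L^{\gamma_p})$, then $L^{\gamma_p}P_tf=P_tL^{\gamma_p}f\to L^{\gamma_p}f$ in $L^2(m)$. This settles the case $p=2$. It also identifies the limit for $p<2$, since convergence in either $L^2(m)$ or $L^{p,\infty}(m)$ implies convergence in measure.

Let $p<2$, and suppose first that $f\in\core$, say $\partial f=\sum_j\kappa_j\vone_{(x_j,y_j)}$. Applying \eqref{e.ftc} to $\langle LP_sf,h\rangle=\form(f,P_sh)$ gives
\[
 LP_sf=\sum_j\kappa_j\big(p_s(y_j,\cdot)-p_s(x_j,\cdot)\big).
\]
Each of these kernels has integral at most $1$ and is bounded by $Cs^{-\df/\dw}$. Hence $\|LP_sf\|_{L^p(m)}=O(s^{-\df/(\dw p')})$, and this norm is also $O(1/s)$ by \eqref{e.K}. Since $\gamma_p+\df/(\dw p')=1-1/(p\dw)<1$, the integral
\[
 G_f:=\frac1{\Gamma(1-\gamma_p)}\int_0^\infty s^{-\gamma_p}LP_sf\dif s
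\]
converges in $L^p(m)$. By \eqref{e.sub} and the strong continuity of the semigroup, $L^{\gamma_p}P_tf=P_tG_f\to G_f$ in $L^p(m)$.

By \eqref{e.weak}, the operators $L^{\gamma_p}P_t:W^{1,p}(X)\to L^{p,\infty}(m)$ are uniformly bounded. They converge on the dense subspace $\core$, and the quasi-normed space $L^{p,\infty}(m)$ is complete \cite[Theorem~1.4.11]{Gra14}. So they converge on all of $W^{1,p}(X)$, and the bound for $G_f$ follows from \eqref{e.weak}.
\end{proof}

\section{Failure of the stronger inequalities}\label{s.fail}

We finish by proving parts (2) and (4) of Theorem~\ref{t.main}. Let $T:=L^{\gamma_p}P_1$, and take $r_0$ from Lemma~\ref{l.lower} with $\gamma=\gamma_p$. For an integer $N\ge1$, put
\[
 D:=\{2^kr_0:1\le k\le N\},\qquad R:=2^Nr_0,
\]
and let $(\varepsilon_r)_{r\in D}$ be independent uniform random signs. All constants below are independent of $N$. For any sets $A_r$ and a fixed exponent $\beta\ne0$, summing a geometric series at each point gives
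\begin{equation}\label{e.geom}
 \sum_{r\in D}r^\beta\one_{A_r}\le\frac1{1-2^{-|\beta|}}\,\max_{r\in D}r^\beta\one_{A_r}.
\end{equation}

\subsection{Failure of strong type for \texorpdfstring{$p<2$}{p<2}}

\begin{proof}[Proof of Theorem~\ref{t.main}(2)]
Take any arc $[a,b]$ of length $8R$, and let $B:=B(a,8R)$. The function $\pi:=I_a\vone_{(a,b)}$ is $1$-Lipschitz and equals $d(a,\cdot)$ on $[a,b]$. Let $\varphi:\bR\to[0,1]$ be the $8$-periodic function that is $0$ on $[-2,2]$, is $1$ on $[3,5]$, and is affine on $[2,3]$ and $[5,6]$. For $r\in D$, consider the step function $g_r:=\varphi'(\pi/r)\vone_{(a,b)}$, and put
\[
 f_r:=J_Bg_r=r\,\chi_B\,\varphi(\pi/r),\qquad F:=\sum_{r\in D}\varepsilon_rf_r\in\core .
\]
Since $|g_r|\le\one_{(a,b)}$ and $p\le2$, Lemma~\ref{l.J} and Jensen's inequality give
\begin{equation}\label{e.up2}
 \bE\|\partial F\|_{L^p(\nu)}^p\lesssim\int\bE\Big|\sum_r\varepsilon_rg_r\Big|^p\dif\nu\le\int\Big(\sum_rg_r^2\Big)^{p/2}\dif\nu\le8N^{p/2}R .
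\end{equation}

Fix $r\in D$. For $0\le j<R/r$, let $x_j,y_j\in[a,b]$ be the points at distances $8jr$ and $(8j+4)r$ from $a$. Then $f_r/r$ vanishes on $B(x_j,2r)$ and equals $1$ on $B(y_j,r)\subset B$. By Lemma~\ref{l.lower} and \eqref{e.gamma},
\[
 |Tf_r|^p\gtrsim r^{p(1-\dw\gamma_p)}=r^{1-\df}\qquad m\text{-a.e. on }A_r:=\bigcup_jB(x_j,r).
\]
These $R/r$ balls are disjoint, so $m(A_r)\gtrsim Rr^{\df-1}$.

At almost every point, $Tf_r=\bE[\varepsilon_rTF]$ for all $r\in D$. Hence, by Jensen's inequality and \eqref{e.geom},
\[
 \bE|TF|^p\ge\max_{r\in D}|Tf_r|^p\gtrsim\sum_{r\in D}r^{1-\df}\one_{A_r}.
\]
Integrating, we get $\bE\|TF\|_{L^p(m)}^p\gtrsim NR$. In view of \eqref{e.up2}, a strong inequality on $\core$ would force $N=O(N^{p/2})$ as $N\to\infty$. This is false for $p<2$.
\end{proof}

\subsection{Failure of weak type for \texorpdfstring{$p>2$}{p>2}}

\begin{proof}[Proof of Theorem~\ref{t.main}(4)]
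Fix $o\in X$ and let $A:=B(o,7R)$. For $r\in D$, let $Z_r$ be a maximal $12r$-separated subset of $B(o,R)$. The balls $B(z,6r)$, $z\in Z_r$, are disjoint subsets of $A$, and $\#Z_r\asymp(R/r)^{\df}$ by \eqref{e.AR}. Put
\[
 f_r:=\sum_{z\in Z_r}\chi_{B(z,r)},\qquad F:=\sum_{r\in D}\varepsilon_r\,r^{\dw\gamma_p}f_r\in\core .
\]
By Lemma~\ref{l.cutoff}, $0\le f_r\le1$ and $|\partial f_r|=r^{-1}\one_{Y_r}$ for a set $Y_r$ with $\nu(Y_r)\lesssim R^{\df}r^{1-\df}$. So, for every choice of signs, \eqref{e.gamma} and \eqref{e.geom} give
\begin{equation}\label{e.up4}
 \|\partial F\|_{L^p(\nu)}^p\le\int\Big(\sum_rr^{(\df-1)/p}\one_{Y_r}\Big)^p\dif\nu\lesssim\sum_rr^{\df-1}\nu(Y_r)\lesssim NR^{\df}.
\end{equation}

For $z\in Z_r$, choose $z'$ with $d(z,z')=5r$. Then $f_r=0$ on $B(z',2r)$ and $f_r=1$ on $B(z,r)$. By Lemma~\ref{l.lower}, $r^{\dw\gamma_p}|Tf_r|\gtrsim1$ almost everywhere on $B(z',r)\subset B(z,6r)$. The orthogonality of the signs now gives
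\[
 \bE\int_A|TF|^2\dif m=\sum_r\int_A|r^{\dw\gamma_p}Tf_r|^2\dif m\gtrsim\sum_rr^{\df}\,\#Z_r\gtrsim NR^{\df}.
\]
Fix signs for which $\int_A|TF|^2\dif m\gtrsim NR^{\df}$, and let $M:=\|TF\|_{L^{p,\infty}(m)}$. Since $p>2$,
\[
 \int_A|TF|^2\dif m\le\int_0^\infty2\lambda\min\{m(A),(M/\lambda)^p\}\dif\lambda\lesssim R^{\df(1-2/p)}M^2 .
\]
Thus $M\gtrsim N^{1/2}R^{\df/p}$, whereas $\|\partial F\|_{L^p(\nu)}\lesssim N^{1/p}R^{\df/p}$ by \eqref{e.up4}. The ratio of the two norms tends to infinity with $N$.
\end{proof}

\end{document}
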